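\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[algoruled,lined]{algorithm2e}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Gr}{\mathcal{G}^{(r)}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tpl}[1]{\mathbf{#1}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\Fr}{\mathrm{F}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Deciding tight Hamiltonicity in expected polynomial time]{Deciding tight Hamiltonicity of random hypergraphs in expected polynomial time}
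\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $r\ge3$ we give a randomised algorithm which decides, without error, whether an $r$-uniform hypergraph has a tight Hamilton cycle, and which runs in expected polynomial time on random hypergraphs with edge probability $p\ge C/n$. This is within a constant factor of the threshold $e/n$ at which such cycles appear. Together with a simple search for $p\le 1/n$, it answers a question of Allen, Koch, Parczyk and Person [Combin.\ Probab.\ Comput.\ 30 (2021), 239--257] for all $p$ outside the window $(1/n,C/n)$.

Earlier algorithms use absorption, need $np\to\infty$, and are only guaranteed to succeed with high probability. Ours does not construct the cycle. It verifies a new deterministic criterion for tight Hamiltonicity, which applies to hypergraphs of bounded codegree and which we prove by analytic means.
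\end{abstract}
\maketitle

\section{Introduction}

Deciding whether a graph has a Hamilton cycle is $\mathrm{NP}$-complete~\cite{Karp}, but the problem is much easier on random inputs. A strong way to express this is to ask for an algorithm which is correct on \emph{every} input and whose \emph{expected} running time is polynomial. Such an algorithm cannot appeal to the fact that most inputs are Hamiltonian. It has to prove that the input at hand is.

For the random graph $\mathcal G(n,p)$, Bollob\'as, Fenner and Frieze~\cite{BFF} gave such an algorithm when $p=1/2$, and Gurevich and Shelah~\cite{GS} did so for every constant $p$. The range was extended to $p=\Omega(n^{-1/3})$ by Thomason~\cite{Tho}, to $p\ge70n^{-1/2}$ by Alon and Krivelevich~\cite{AK}, and to $p\ge C/n$ by Anastos~\cite{Ana}. We refer to Frieze's survey~\cite{Fri} for more on this problem.

A \emph{tight Hamilton cycle} in an $r$-uniform hypergraph is a cyclic ordering of the vertices in which every $r$ consecutive vertices form an edge. Let $\Gr(n,p)$ be the hypergraph on $[n]$ in which each $r$-set is an edge independently with probability $p$, and let $\Gr(n,m)$ be chosen uniformly among the $r$-uniform hypergraphs on $[n]$ with $m$ edges. The sharp threshold for a tight Hamilton cycle is $p=e/n$. This was proved by Dudek and Frieze~\cite{DF} for $r\ge4$ and by Narayanan and Schacht~\cite{NaS} for $r=3$. Both proofs use the second moment method, so they do not tell us whether a given hypergraph has a cycle.

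Dudek and Frieze asked for an algorithmic version of their result. Allen, B\"ottcher, Kohayakawa and Person~\cite{ABKP} found the cycle a.a.s.\ in polynomial time for $p\ge n^{-1+\eps}$, and Nenadov and \v{S}kori\'c~\cite{NeS} did so in quasipolynomial time for $p\ge C\log^8n/n$. Allen, Koch, Parczyk and Person~\cite{AKPP} then reached $p\ge C\log^3n/n$ in deterministic polynomial time. They closed their paper by asking for the average case complexity of deciding tight Hamiltonicity in $\Gr(n,m)$, and pointed out that their algorithm fails too often to settle this even when $m\gg n^{r-1}\log^3n$.

\subsection{Main result}
We show that the average case complexity is polynomial at all densities, except possibly those within a constant factor of the threshold.

\begin{theorem}\label{thm:main}
For every $r\ge3$ there are a constant $C$ and a randomised algorithm which always decides correctly whether a given $r$-uniform hypergraph has a tight Hamilton cycle, and whose expected running time on $\Gr(n,p)$ is $O(n^C)$ whenever $p\ge C/n$ or $p\le1/n$. The same holds for $\Gr(n,m)$, with $p=m/\binom nr$.
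\end{theorem}

The case $p\le1/n$ is easy. The substance of Theorem~\ref{thm:main} is the following statement.

\begin{theorem}\label{thm:cert}
For every $r\ge3$ there are a constant $C$ and a randomised polynomial time algorithm which, given an $r$-uniform hypergraph $G$, returns `Hamiltonian' or `Fail'. If it returns `Hamiltonian', then $G$ has a tight Hamilton cycle. If $n$ is large and $G$ is drawn from $\Gr(n,p)$ with $p\ge C/n$, or from $\Gr(n,m)$ with $m/\binom nr\ge C/n$, then it returns `Fail' with probability at most $3^{-n}$.
\end{theorem}

To our knowledge, no polynomial time algorithm was known to certify tight Hamiltonicity at any density $p=O(1/n)$, even with success probability $1/2$. The reservoir method of~\cite{ABKP,AKPP,NeS} does not reach such densities. A greedy path gets stuck with about $1/p$ vertices uncovered, which is now a constant fraction of all vertices, while each reservoir structure has unbounded size and takes care of one vertex.

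We stress that our algorithm proves that a cycle exists \emph{without finding it}, so it does not solve the search problem of Dudek and Frieze. It checks the hypotheses of a deterministic result, the Counting Lemma (Lemma~\ref{lem:count}). Roughly, this lemma says that a hypergraph has a tight Hamilton cycle if the links of its $(r-2)$-tuples are good spectral expanders and its paths of logarithmic length pass polynomially many explicit tests.

For regular graphs, spectral expansion alone forces a Hamilton cycle, as Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS} proved by combinatorial methods. Our approach is closer in spirit to that of Eberhard, Manners and Mrazovi\'c~\cite{EMM}, who count transversals of Latin squares analytically under a spectral hypothesis. Expressing Hamilton cycles as a coefficient of a generating function for walks is an old idea~\cite{KGK}. We isolate multilinear terms by a variant of an averaging device of Ortega-Cerd\`a, Ouna\"{\i}es and Seip~\cite{OOS}. We also use the standard method of decoupling by random partitions~\cite{dlPG}, and we clean sparse random graphs by Grothendieck's inequality, following Le, Levina and Vershynin~\cite{LLV}.

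\smallskip
\paragraph{\bf Organisation.}
Section~\ref{sec:outline} collects our tools and outlines the argument. In Section~\ref{sec:key} we state four key lemmas and deduce the two theorems. The lemmas are proved in Sections~\ref{sec:count}--\ref{sec:alg}.

\section{An informal algorithm overview}\label{sec:outline}

\subsection{Notation and inequalities}
Throughout, $r\ge3$ is fixed, $n$ is sufficiently large and $V=[n]$. We write $O(1)^j$ for a quantity bounded by the $j$th power of an absolute constant. In particular, this constant never depends on the parameters $\eta$, $\gamma$ and $\eps$ below. Our algorithms may draw uniformly random integers from given intervals, which fair coins simulate in expected polynomial time.

We write $\one$ for the all-ones vector and $\one_U$ for the indicator vector of $U$. Products of vectors are taken coordinatewise. For a matrix $M$, let $\|M\|$ be its operator norm and $\|M\|_\Fr$ its Frobenius norm. Its \emph{row sums} and \emph{column sums}, together called \emph{line sums}, are always sums of absolute values. By Schur's test, $\|M\|^2$ is at most the largest row sum times the largest column sum. For a random variable $X$ let $\|X\|_{L^q}=(\EE|X|^q)^{1/q}$.

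We need three concentration inequalities, which we state in terms of moments of order $q\ge1$. Complex versions follow from real ones by separating real and imaginary parts.

First, let $y\in\CC^V$ have independent coordinates of mean zero and modulus at most $3$, and let $V_1,V_2\subseteq V$ be disjoint. For a fixed vector $g$ and matrix $T$, the inequalities of Hoeffding and of Hanson and Wright (see~\cite{RV}) give
\begin{equation}\label{eq:HW}
\|g\tp y\|_{L^q}=O\big(\sqrt q\,\|g\|_2\big),\qquad
\big\|(y\one_{V_1})\tp T(y\one_{V_2})\big\|_{L^q}=O\big(\sqrt q\,\|T\|_\Fr+q\|T\|\big).
\end{equation}

Second, let $f\ge0$ be a bounded function of independent variables, and let $f_w$ be its infimum over the $w$th variable with the others held fixed. If always $\sum_w(f-f_w)^2\le\nu$, then by \cite[Theorem~6.7]{BLM}
\begin{equation}\label{eq:BLM}
\|f\|_{L^q}\le\EE f+O(\sqrt{q\nu}).
\end{equation}

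Third, call a real random vector $g$ \emph{$\gamma$-subgaussian} if $\EE\exp(\phi\tp g)\le\exp(\gamma^2\|\phi\|_2^2)$ for all real $\phi$. A complex vector is $\gamma$-subgaussian if its real and imaginary parts are. For such $g$ and a fixed matrix $M$, the inequality of Hsu, Kakade and Zhang~\cite{HKZ} gives
\begin{equation}\label{eq:HKZ}
\big\|\,\|Mg\|_2\big\|_{L^q}=O\big(\gamma(\|M\|_\Fr+\sqrt q\,\|M\|)\big).
\end{equation}

We fix a multiset $\cS$ of vectors from $\{-1,1\}^V$ such that, for every non-empty $U\subseteq V$, the average of $\prod_{v\in U}\sigma_v$ over $\sigma\in\cS$ has modulus at most $n^{-2}$. Naor and Naor~\cite{NN} construct such a multiset in deterministic polynomial time.

Finally, $\xi\in\CC^V$ always denotes a random vector with independent coordinates, each of modulus $2$ and with argument of density $(1+\cos\omega)/2\pi$ on $[0,2\pi)$. Then $\EE\xi_v=1$ and $\EE\xi_v^k=0$ for all $k\ge2$, so
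\begin{equation}\label{eq:xi}
\EE\big[\xi_{v_1}\cdots\xi_{v_j}\big]=
\begin{cases}1&\text{if $v_1,\dots,v_j$ are distinct,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Overview of the algorithm}
We view a tight walk as a walk on $(r-1)$-tuples of vertices, and we colour each tuple by its last vertex. Tight Hamilton cycles then correspond to closed walks which see each colour once. The algorithm puts weights on some edges of $G$ so that this walk mixes rapidly. Its aim is to prove that the total weight $Z$ of the Hamilton cycles is not zero.

Write the weighted transition matrix as $\Pi+B$, where $\Pi$ is a jump to a uniformly random tuple and $B$ is the error. Cutting a closed walk at its $\Pi$-steps leaves segments of $B$-steps. Let $h_j$ be the generating polynomial, in one variable per colour, of the segments with $j$ distinct colours. Up to a negligible term, $Z$ is an integral with positive weights of the quantities
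\[
\EE\exp\Big(\sum_{j\ge2}\tau^{1-j}h_j(\xi)\Big).
\]
These are averages of complex numbers, so they could vanish. They do not vanish if each $h_j(\xi)$ stays very close to its mean.

For $j$ larger than a small multiple of $\log n$ this follows from rapid mixing. For smaller $j$ the algorithm can list all walks of length $j$, and so it can compute second moments. It cannot compute exponential moments, since these depend on very rare values of $\xi$. The main step of the proof shows that rapid mixing and suitable second moments together control the exponential moments.

\section{Four key lemmas and the proofs of the theorems}\label{sec:key}

\subsection{Weightings}
Let $\Omega=V^{r-1}$ and $N=n^{r-1}$. The elements of $\Omega$ are called \emph{states}, and they may have repeated entries. The \emph{colour} $c(x)$ of a state $x$ is its last entry, and $\Omega_v$ is the set of the $N/n$ states of colour $v$. A sequence of states is \emph{rainbow} if their colours are distinct. Let $J$ be the $V\times V$ matrix with all entries $1/n$, and $\Pi$ the $\Omega\times\Omega$ matrix with all entries $1/N$.

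A \emph{weighting} $W$ is a family of non-negative $V\times V$ matrices $W_\ell$, indexed by $\ell\in V^{r-2}$. We identify it with the $\Omega\times\Omega$ matrix given by
\[
W\big((u,\ell),(\ell,w)\big)=W_\ell(u,w),
\]
with all other entries zero. It is \emph{$\eps$-expanding} if every $W_\ell$ has line sums at most $2$ and satisfies $\|W_\ell-J\|\le\eps$. It is \emph{supported on $G$} if $W_\ell(u,w)=0$ whenever $(u,\ell,w)$ consists of $r$ distinct vertices which do not form an edge of $G$. With indices modulo $n$, put
\[
Z(W)=\sum_{(x_1,\dots,x_n)\text{ rainbow}}\ \prod_{t=1}^nW(x_t,x_{t+1}).
\]
In a non-zero term, the state $x_t$ lists the colours of $x_{t-r+2},\dots,x_t$. So if $W$ is supported on $G$ and $Z(W)>0$, then $G$ has a tight Hamilton cycle.

Let $B=W-\Pi$. For a sequence $\tpl z=(z^1,\dots,z^j)$ of vectors in $\CC^V$ and $i\in[j]$, define $\Phi_i^{\tpl z}\in\CC^\Omega$ by
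\begin{equation}\label{eq:Phi}
\Phi_i^{\tpl z}(x)=\sum_{\substack{(x_1,\dots,x_j)\text{ rainbow}\\ x_i=x}}\ \prod_{t=1}^{j-1}B(x_t,x_{t+1})\prod_{t=1}^jz^t_{c(x_t)}.
\end{equation}
We measure such vectors using matrices $A_0,A_1,\dots,A_n$. The $V\times\Omega$ matrix $A_0$ averages over colour classes, and $A_v$ restricts to one class:
\[
(A_0f)(v)=\frac nN\sum_{x\in\Omega_v}f(x),\qquad A_v=\sqrt{n/N}\,\diag(\one_{\Omega_v})\qquad(v\in V).
\]
Since $N\ge n^2$, each $A\in\{A_0,\dots,A_n\}$ satisfies
\begin{equation}\label{eq:A}
\|A\|_\Fr\le1,\qquad\|A\|\le n^{-1/2},\qquad\|Af\|_2\le\sqrt n\,\|f\|_\infty .
\end{equation}

\begin{definition}[Uniform weighting]\label{def:unif}
Let $0<\eta<1/100$ and let $L$ be the largest integer with $\eta^{-4L}\le n$. A triple $(j,i,A)$ is \emph{admissible} if $2\le j\le L$, $i\in[j]$ and $A\in\{A_0,\dots,A_n\}$, where we require $A=A_0$ if $i=j<r$. A \emph{test} consists of an admissible triple and a sequence $\tpl z\in\{\one,\sigma,\sigma'\}^j$ for some $\sigma,\sigma'\in\cS$. A weighting is \emph{$\eta$-uniform} if
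\[
\|A\Phi_i^{\tpl z}\|_2\le\eta^j
\]
for every test. It is \emph{strongly $\eta$-uniform} if this holds with $\eta^j/2$ in place of $\eta^j$.
\end{definition}

The number of tests is at most $L^2(n+1)3^L|\cS|^2$, which is polynomial in $n$.

\subsection{Four key lemmas}
The first lemma is our criterion for Hamiltonicity.

\begin{lemma}[Counting Lemma]\label{lem:count}
For every $r\ge3$ there is a rational $\eta\in(0,1/100)$ such that, for all $\eps\le\eta^{10r}$ and all large $n$, every $\eps$-expanding and $\eta$-uniform weighting $W$ has $Z(W)\ge4^{-n}$.
\end{lemma}

The second says that the criterion can be checked when the weighting is sparse.

\begin{lemma}[Testing Lemma]\label{lem:test}
Fix $r$, $\Delta$ and a rational $\eta\in(0,1/100)$. There is a deterministic polynomial time algorithm which, given a rational weighting with line sums at most $2$ and at most $\Delta$ non-zero entries in each row, accepts if it is strongly $\eta$-uniform and rejects if it is not $\eta$-uniform.
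\end{lemma}

Call a random weighting \emph{exchangeable} if the matrices $W_\ell$ are independent, the entries of each $W_\ell$ always sum to $n$, and the law of each $W_\ell$ is invariant under all permutations of its rows and all permutations of its columns. The last two lemmas show that a random hypergraph carries a weighting which meets the criterion.

\begin{lemma}[Uniformity Lemma]\label{lem:unif}
For every $r\ge3$ and $\eta\in(0,1/100)$ there is $\eps>0$ such that, for large $n$, every exchangeable random $\eps$-expanding weighting is strongly $\eta$-uniform with probability at least $1-e^{-2n}$.
\end{lemma}

\begin{lemma}[Weighting Lemma]\label{lem:weight}
For every $r\ge3$ and rational $\eps>0$ there are an integer $d$ and a randomised polynomial time algorithm which, given $G$, returns either `Fail' or a rational $\eps$-expanding weighting supported on $G$ with at most $2d$ non-zero entries in each row.

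If $n$ is large and $G$ is drawn from $\Gr(n,m)$ with $m\ge2dn^{r-1}$, then the output can be coupled with an exchangeable random $\eps$-expanding weighting so that the two agree with probability at least $1-e^{-3n}$.
\end{lemma}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:cert}}
Take $\eta$ from Lemma~\ref{lem:count}. Choose a rational $\eps\le\eta^{10r}$ small enough for Lemma~\ref{lem:unif}. Take $d$ from Lemma~\ref{lem:weight}, and let $\Delta=2d$ and $C\ge5d\,r!$.

\begin{algorithm}[h]
\caption{Certify that $G$ has a tight Hamilton cycle}\label{alg:cert}
\nl if $n$ is too small for Lemma~\ref{lem:count}, return `Fail'\;
\nl use Lemma~\ref{lem:weight} to obtain an $\eps$-expanding weighting $W$ supported on $G$, or return `Fail'\;
\nl run the algorithm of Lemma~\ref{lem:test} on $W$\;
\nl return `Hamiltonian' if it accepts, and `Fail' otherwise\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
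Algorithm~\ref{alg:cert} runs in polynomial time. If it returns `Hamiltonian', then $W$ is $\eps$-expanding, $\eta$-uniform and supported on $G$. By Lemma~\ref{lem:count}, $G$ has a tight Hamilton cycle.

On $\Gr(n,m)$ with $m\ge2dn^{r-1}$, the algorithm fails with probability at most $e^{-3n}+e^{-2n}$, by Lemmas~\ref{lem:test}--\ref{lem:weight}. For $\Gr(n,p)$ we condition on the number of edges. If $p\ge C/n$, then by Chernoff's inequality this number is less than $2dn^{r-1}$ with probability $e^{-\Omega(n^2)}$. In both models the failure probability is at most $3^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run two correct algorithms in alternating steps, and stop when one of them does.

The first lists all tight paths of $G$ by depth-first search and checks whether a spanning one closes to a cycle. In either model the expected number of tight paths with $k$ edges is at most $n^{k+r-1}p^k$. So this takes expected polynomial time if $p\le1/n$.

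The second runs Algorithm~\ref{alg:cert}. If that fails, it decides the problem by dynamic programming as in~\cite{HK}, recording the vertex set and the two end tuples of a tight path. This takes time $2^nn^{O(r)}$, and for $p\ge C/n$ it is needed with probability at most $3^{-n}$.

Neither polynomial bound depends on $C$, so we may increase $C$ to exceed their degrees.
\end{proof}

\section{Proof of the Counting Lemma}\label{sec:count}

\subsection{Preliminaries}\label{sec:prelim}
Let $W$ be an $\eps$-expanding weighting with $\eps\le1$. For $z\in\CC^V$ let $D_z$ be the diagonal $\Omega\times\Omega$ matrix with entries $z_{c(x)}$. Let $W^*$ be the weighting with $W^*_\ell=J$ for all $\ell$, and write
\[
B=E+R,\qquad\text{where}\quad E=W-W^*\quad\text{and}\quad R=W^*-\Pi.
\]
Up to permuting rows and columns, $E$ is the direct sum of the matrices $W_\ell-J$, so $\|E\|\le\eps$. Since $W^*$ is doubly stochastic, $R=W^*(I-\Pi)$ and $\|R\|\le1$. All of $B$, $E$ and $R$ have line sums at most $3$.

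The value $(Rf)(u,\ell)$ is the average of $f(\ell,w)$ over $w$, minus the average of $f$ over $\Omega$. Suppose that $f$ depends only on the last $k\ge1$ entries of a state. Then so does $D_zf$, while $Rf$ depends only on the last $k-1$ entries, and $Rf=0$ if $k=1$. Hence, for all vectors $z,z^1,\dots,z^{r-2}$,
\begin{equation}\label{eq:nil}
RD_z\one=0\qquad\text{and}\qquad RD_{z^1}RD_{z^2}\cdots D_{z^{r-2}}R=0.
\end{equation}

Now let $P=BD_{z^1}B\cdots D_{z^{s-1}}B$ have $s$ factors $B$, where $\|z^t\|_\infty\le1$, and expand each $B$ as $E+R$. By~\eqref{eq:nil}, a non-zero term has an $E$ among any $r-1$ consecutive choices. In $PD_z\one$ the last choice must be $E$ as well. Therefore
\begin{equation}\label{eq:mix}
\|P\|\le2^s\eps^{\lfloor s/(r-1)\rfloor}\qquad\text{and}\qquad
\|PD_z\one\|_2\le2^s\eps^{\lceil s/(r-1)\rceil}\|D_z\one\|_2 .
\end{equation}

For the rest of this section, $\eta$ is sufficiently small in terms of $r$, we have $\eps\le\eta^{10r}$, and $W$ is also $\eta$-uniform. For $\tpl v=(v_1,\dots,v_j)\in V^j$ with distinct entries let
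\[
a(\tpl v)=\frac nN\sum_{x_1\in\Omega_{v_1},\dots,x_j\in\Omega_{v_j}}\ \prod_{t=1}^{j-1}B(x_t,x_{t+1}),
\]
and let $a(\tpl v)=0$ if an entry is repeated. Put
\[
h_j(z)=\sum_{\tpl v\in V^j}a(\tpl v)z_{v_1}\cdots z_{v_j}.
\]
In particular $h_1(z)=\sum_vz_v$. The bound on the line sums of $B$ gives
\begin{equation}\label{eq:row}
\sum_{\tpl v\in V^j:\,v_t=v}|a(\tpl v)|\le3^j\qquad\text{for all $t\in[j]$ and $v\in V$.}
\end{equation}
By~\eqref{eq:xi} we have $h_j(z)=\frac nN\EE\big[\one\tp D_{z\xi}(BD_{z\xi})^{j-1}\one\big]$. For $j\ge2$ we have $(j-1)/(r-1)\ge j/(2r)$, so the second bound in~\eqref{eq:mix} yields
\begin{equation}\label{eq:sup}
|h_j(z)|\le n\big(4\eta^5\|z\|_\infty\big)^j .
\end{equation}

We use uniformity only through the following consequence.

\begin{claim}\label{cl:avg}
Let $(j,i,A)$ be admissible, and let $\sigma,\sigma'$ be independent and uniform in $\{-1,1\}^V$. Let each $z^t$ be a fixed real linear combination of $\one$, $\sigma$ and $\sigma'$ whose coefficients have absolute values summing to at most $3$. Then $\EE\|A\Phi_i^{\tpl z}\|_2^2\le(10\eta)^{2j}$.
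\end{claim}

\begin{proof}
For $\sigma,\sigma'\in\cS$, linearity in each $z^t$ gives $\|A\Phi_i^{\tpl z}\|_2^2\le(3\eta)^{2j}$. Each $\Phi_i^{\tpl z}(x)$ is a polynomial in $(\sigma,\sigma')$ whose coefficients have absolute values summing to at most $9^j$. For $\|A\Phi_i^{\tpl z}\|_2^2$ the corresponding sum is at most $81^jn$. Passing from $\cS$ to the uniform distribution therefore changes the expectation by at most $81^j/n\le(9\eta)^{2j}$.
\end{proof}

\subsection{The fluctuations of \texorpdfstring{$h_j$}{hj}}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:fluct}
For all $j\ge2$ and $q\ge1$ we have $\|h_j(\xi)-h_j(\one)\|_{L^q}\le q\,100^{-j}$.
\end{lemma}

For a general polynomial of degree $j$, the $L^q$ norm can grow like $q^{j/2}$. To obtain linear growth we write $h_j$ as a sum of linear and bilinear forms. The matrices of the bilinear forms depend on $\xi$, but we shall see that their operator norms are small for \emph{every} value of $\xi$.

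If $j>L$, then $n<\eta^{-4j}$, and~\eqref{eq:sup} gives $|h_j(\xi)-h_j(\one)|\le2(8\eta)^j$, which suffices. So let $2\le j\le L$, and put $y=\xi-\one$. Expand $\prod_t(1+y_{v_t})$ and sort the terms by the first and the last position at which $y$ is chosen. This gives
\begin{equation}\label{eq:split}
h_j(\xi)-h_j(\one)=\sum_{i=1}^jy\tp A_0\Phi_i^{(\one,\dots,\one)}+\sum_{1\le i<k\le j}y\tp T^{ik}(\xi)\,y,
\end{equation}
where
\[
T^{ik}_{uv}(z)=\sum_{\tpl v\in V^j:\,v_i=u,\,v_k=v}a(\tpl v)\prod_{i<t<k}z_{v_t}.
\]
Fix $i<k$, write $T=T^{ik}$, and set $\theta=\eta^{j/(6r)}$.

\begin{claim}\label{cl:op}
If $\|z\|_\infty\le2$, then $\|T(z)\|\le O(1)^j\theta$.
\end{claim}

\begin{proof}
We show that $\|T(z)\|$ is at most $O(1)^j$ times each of the following quantities:
\begin{enumerate}[label=(\alph*)]
\item $\eps^{\lfloor(k-i)/(r-1)\rfloor}$;
\item $\eps$, if $k=j$;
\item $\eta^{(j-k)/2}$, if $k<j$;
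\item $\eta^{i/2}$, if $i\ge r$.
\end{enumerate}
This is enough. If $j\le3r$, then $\eta^{1/2}\le\theta$ and we use (b) or (c). If $j>3r$, then one of $k-i$, $j-k$ and $i$ is at least $j/3>r$, and we use (a), (c) or (d) respectively.

For $\alpha,\beta\in\CC^V$, identity~\eqref{eq:xi} gives
\[
\alpha\tp T(z)\beta=\frac nN\EE\Big[\one\tp(D_\xi B)^{i-1}D_{\alpha\xi}\cdot B(D_{z\xi}B)^{k-i-1}\cdot D_{\beta\xi}(BD_\xi)^{j-k}\one\Big].
\]
Since $B$ has line sums at most $3$, the two outer vectors have Euclidean norms at most $6^j\sqrt{N/n}\,\|\alpha\|_2$ and $6^j\sqrt{N/n}\,\|\beta\|_2$. The two bounds in~\eqref{eq:mix} now give (a) and (b).

For (c), put $Q_x(z)=\Phi_1^{(\one,z,\dots,z)}(x)$, with $j-k$ copies of $z$. Consider the sum over rainbow sequences which defines $T_{uv}(z)$. Once $x_1,\dots,x_k$ are chosen, the sum over $x_{k+1},\dots,x_j$ contributes the factor $Q_{x_k}(\one_{V\setminus S})$, where $S=\{c(x_1),\dots,c(x_{k-1})\}$. The polynomial $Q_x$ has degree at most one in each variable. So, for a uniformly random sign vector $\sigma$,
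\[
|Q_x(\one_{V\setminus S})|=\big|\EE\big[Q_x(\one+\sigma)\mid\sigma_w=-1\text{ for all }w\in S\big]\big|\le2^j\,\EE|Q_x(\one+\sigma)|.
\]
The right side does not depend on $S$. Summing over $x_1,\dots,x_{k-1}$, and then using the Cauchy--Schwarz inequality and Claim~\ref{cl:avg} for the triple $(j-k+1,1,A_v)$, we get
\[
\sum_u|T_{uv}(z)|\le12^j\,\frac nN\sum_{x\in\Omega_v}\EE|Q_x(\one+\sigma)|\le12^j(10\eta)^{j-k+1}.
\]
The row sums of $T(z)$ are at most $6^j$ by~\eqref{eq:row}, so Schur's test gives (c).

For (d) we argue in the same way from the other end. We choose $x_i,\dots,x_j$ first and use $Q_x(z)=\Phi_i^{(z,\dots,z,\one)}(x)$, with $i-1$ copies of $z$. The triple $(i,i,A_u)$ is admissible because $i\ge r$. So the row sums of $T(z)$ are at most $12^j(10\eta)^i$, while its column sums are at most $6^j$.
\end{proof}

Next we bound the Frobenius norm. We begin with a crude estimate for the matrix $K$ with entries
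\[
K_{uv}=\sum_{\tpl v\in V^j:\,v_i=u,\,v_k=v}|a(\tpl v)|.
\]

\begin{claim}\label{cl:K}
We have $\|K\|_\Fr\le O(1)^j$.
\end{claim}

\begin{proof}
Let $s=k-i+1$. Entrywise, $|B|\le W+\Pi=B+2\Pi$. Summing out the positions before $i$ and after $k$, we obtain
\[
K_{uv}\le3^j\cdot\frac nN\sum_{\substack{(x_1,\dots,x_s)\text{ rainbow}\\ c(x_1)=u,\ c(x_s)=v}}\ \prod_{t=1}^{s-1}(B+2\Pi)(x_t,x_{t+1}).
\]
Expand the product. A term containing a factor $\Pi$ contributes at most $O(1)^j\frac nN\cdot\frac1N(N/n)^2=O(1)^j/n$ to each entry. The remaining term is $3^jT'_{uv}$, where the matrix $T'$ satisfies $T'\sigma=A_0\Phi_1^{(\one,\dots,\one,\sigma)}$, with a sequence of length $s$. By Claim~\ref{cl:avg}, $\|T'\|_\Fr^2=\EE\|T'\sigma\|_2^2\le1$.
\end{proof}

Place each vertex in one of $V_1,V_2,V_3$, uniformly and independently of everything else, and put $\zeta=\xi\one_{V_3}$. The coordinates of $\zeta$ are independent, have mean $1/3$ and have modulus at most $2$.

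\begin{claim}\label{cl:frob}
For all $q\ge1$ we have $\big\|\,\|T(\zeta)\|_\Fr\big\|_{L^q}\le O(1)^j\sqrt q\,\theta^{1/4}$.
\end{claim}

\begin{proof}
Expand each entry of $T(z)$ in the monomials $\prod_{w\in U}(z_w-1/3)$. These are orthogonal both for $z=\zeta$ and for $z=\frac13\one+2\sigma$, where $\sigma$ is a uniformly random sign vector. As $\EE|\zeta_w-1/3|^2\le4$, we get
\begin{equation}\label{eq:second}
\EE\|T(\zeta)\|_\Fr^2\le\EE\big\|T(\tfrac13\one+2\sigma)\big\|_\Fr^2=\EE\big\|T(\tfrac13\one+2\sigma)\sigma'\big\|_2^2\le(10\eta)^{2j}.
\end{equation}
The last step is Claim~\ref{cl:avg} for $(j,i,A_0)$, with $z^t=\frac13\one+2\sigma$ for $i<t<k$, with $z^k=\sigma'$, and with $z^t=\one$ otherwise.

Call a pair $(u,v)$ \emph{heavy} if $K_{uv}>\sqrt\theta$, and \emph{light} otherwise. By Claim~\ref{cl:K} there are at most $O(1)^j/\theta$ heavy pairs. By Claim~\ref{cl:op} every entry of $T(\zeta)$ has modulus at most $O(1)^j\theta$. So the heavy part of $T(\zeta)$ always has Frobenius norm at most $O(1)^j\sqrt\theta$.

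Let $f(\zeta)$ be the Frobenius norm of the light part. We apply~\eqref{eq:BLM} to $f$. Given $\zeta$, choose a matrix $Y$, supported on the light pairs, with $\|Y\|_\Fr\le1$ and $f(\zeta)=\sum_{u,v}Y_{uv}T_{uv}(\zeta)$. Let $K^w_{uv}$ be the part of the sum $K_{uv}$ which comes from tuples $\tpl v$ containing $w$. Then $\sum_wK^w_{uv}=jK_{uv}$, and $\sum_{u,v}K^w_{uv}\le j3^j$ by~\eqref{eq:row}. Changing $\zeta_w$ changes $T_{uv}(\zeta)$ by at most $2^jK^w_{uv}$. Since $f(\zeta')\ge|\sum_{u,v}Y_{uv}T_{uv}(\zeta')|$ for every $\zeta'$, the Cauchy--Schwarz inequality gives
\[
\sum_w(f-f_w)^2\le4^j\sum_w\Big(\sum_{u,v}|Y_{uv}|K^w_{uv}\Big)^2
\le j12^j\sum_{u,v}|Y_{uv}|^2\sum_wK^w_{uv}\le j^212^j\sqrt\theta .
\]
By~\eqref{eq:second} we have $\EE f\le(10\eta)^j$, and the claim follows from~\eqref{eq:BLM}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fluct}]
Each term of $y\tp T(\xi)y$ involves $k-i+1$ distinct vertices. Hence $y\tp T(\xi)y$ is $3^{k-i+1}$ times the average, over the partition, of
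\[
(y\one_{V_1})\tp\,T(\zeta)\,(y\one_{V_2}).
\]
Given the partition and $\zeta$, the coordinates of $y$ in $V_1\cup V_2$ are independent and have mean zero. By Jensen's inequality, \eqref{eq:HW} and Claims~\ref{cl:op} and~\ref{cl:frob},
\[
\|y\tp T(\xi)y\|_{L^q}\le O(1)^j\Big(\sqrt q\,\big\|\,\|T(\zeta)\|_\Fr\big\|_{L^q}+q\theta\Big)\le O(1)^jq\,\theta^{1/4}.
\]
Each linear term in~\eqref{eq:split} has $L^q$ norm $O(\sqrt q\,\eta^j)$, by~\eqref{eq:HW} and uniformity. There are at most $j^2$ terms in all. So the total is at most $O(1)^jq\,\eta^{j/(24r)}$, which is at most $q\,100^{-j}$ when $\eta$ is small enough.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}
Let $h=\sum_{j=1}^nh_j$ and $H=h-h_1$. We write $[z^V]$ for the coefficient of $\prod_{v\in V}z_v$. By~\eqref{eq:sup},
\begin{equation}\label{eq:H}
|H(z)|\le n/10\qquad\text{whenever }\|z\|_\infty\le20 .
\end{equation}

\subsubsection*{An integral formula}
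In the definition of $Z(W)$, expand each factor $W$ as $\Pi+B$. By~\eqref{eq:xi}, the term without any $\Pi$ is $Z_0=\EE\tr\big((BD_\xi)^n\big)$, and~\eqref{eq:mix} gives
\[
|Z_0|\le N4^n\eps^{\lfloor n/(r-1)\rfloor}\le10^{-n}.
\]
A term with $s\ge1$ factors $\Pi$ cuts the cycle into $s$ arcs. An arc of $j$ states, together with the factor $1/N$ which follows it, has generating polynomial $h_j(z)/n$. Taking the coefficient $[z^V]$ of the product of these polynomials imposes the rainbow condition. A set of $s$ cuts with one cut distinguished is the same as a starting position together with an ordered list of $s$ positive lengths summing to $n$. Therefore
\begin{equation}\label{eq:int}
Z(W)-Z_0=\sum_{s=1}^n\frac ns\,[z^V]\Big(\frac{h(z)}n\Big)^s=n\int_0^\infty e^{-n\tau}F(\tau)\,\frac{d\tau}\tau,
\qquad\text{where }F(\tau)=[z^V]\,e^{\tau h(z)}.
\end{equation}
Here $F$ is a real polynomial without constant term, and we used $\int_0^\infty e^{-n\tau}\tau^{s-1}d\tau=(s-1)!/n^s$.

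\subsubsection*{Small values of $\tau$}
Let $0<\tau\le1/20$. On the polydisc $\|z\|_\infty\le20$ we have $|h(z)|\le21n$. Cauchy's estimate for $e^{\tau h}-1$ gives
\[
|F(\tau)|\le20^{-n}\cdot21n\tau\,e^{21n/20}.
\]
Since $e^{21/20}/20<1/6$, this range contributes at most $6^{-n}$ in absolute value to~\eqref{eq:int}.

\subsubsection*{The remaining values of $\tau$}
Let $\tau\ge1/20$. If $g$ is an entire function and $g_U$ is its Taylor coefficient at $\prod_{v\in U}z_v$, then~\eqref{eq:xi} gives
\[
[z^V]\,e^{\tau h_1(z)}g(z)=\sum_{U\subseteq V}g_U\,\tau^{n-|U|}=\tau^n\,\EE g(\xi/\tau).
\]
Taking $g=e^{\tau H}$, we obtain
\[
F(\tau)=\tau^ne^{\tau H(\one/\tau)}\,\EE e^X,\qquad\text{where }X=\sum_{j=2}^n\tau^{1-j}\big(h_j(\xi)-h_j(\one)\big).
\]
In particular $\EE e^X$ is real. By Lemma~\ref{lem:fluct}, $\|X\|_{L^q}\le q\sum_{j\ge2}20^{j-1}100^{-j}=q/400$. Hence
\[
|\EE e^X-1|\le\sum_{q\ge1}\frac{(q/400)^q}{q!}\le\sum_{q\ge1}\Big(\frac e{400}\Big)^q<\frac12 .
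\]
With~\eqref{eq:H} this shows that $F(\tau)\ge\frac12\tau^ne^{-n\tau/10}>0$ for all $\tau\ge1/20$. The interval $[1,1+1/n]$ alone contributes at least $\frac12e^{-1.1(n+1)}$ to~\eqref{eq:int}. Altogether, for large $n$,
\[
Z(W)\ge\tfrac12e^{-1.1(n+1)}-6^{-n}-10^{-n}\ge4^{-n},
\]
which proves the Counting Lemma.\qed

\section{Proof of the Uniformity Lemma}\label{sec:unif}

\subsection{Idea}
We need a bound which decays exponentially in the length $j$ of a test and fails with probability exponentially small in $n$. We use the randomness of just one step of the walk, chosen far from position $i$. That step produces a subgaussian vector. The steps between it and position $i$ then contract this vector deterministically, by expansion. A random partition of the vertices makes the chosen step independent of the others.

\subsection{One step}

\begin{claim}\label{cl:subg}
For every $\gamma>0$ there is $\eps\in(0,\gamma)$ with the following property. If $W$ is an exchangeable random $\eps$-expanding weighting, then for every $\ell$ and every fixed $\psi\in\CC^V$ with $\|\psi\|_\infty\le1$, the vectors $(W_\ell-J)\psi$ and $(W_\ell-J)\tp\psi$ are $\gamma$-subgaussian.
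\end{claim}

\begin{proof}
Call a vector in $\RR^V$ \emph{small} if its entries sum to zero, have modulus at most $6$, and have mean square at most $\eps^2$. Let $g$ be a uniformly random rearrangement of a small vector. We first show that
\begin{equation}\label{eq:perm}
\EE\exp(\phi\tp g)\le\exp(\gamma^2\|\phi\|_2^2/2)\qquad\text{for all }\phi\in\RR^V.
\end{equation}
Each coordinate satisfies $\EE e^{\beta g_v}\le e^{\gamma^2\beta^2/4}$ for all real $\beta$. For $|\beta|\ge24/\gamma^2$ this follows from $|g_v|\le6$. For smaller $|\beta|$ we have $\EE e^{\beta g_v}\le1+\beta^2\eps^2e^{144/\gamma^2}$, which suffices when $\eps$ is small. The coordinates of $g$ are negatively associated~\cite{JP}. So if all entries of $\phi$ have the same sign, then
\[
\EE\exp(2\phi\tp g)\le\prod_v\EE e^{2\phi_vg_v}\le\exp(\gamma^2\|\phi\|_2^2).
\]
Splitting a general $\phi$ into its positive and negative parts and applying the Cauchy--Schwarz inequality gives~\eqref{eq:perm}.

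We may assume that $\psi$ is real. By exchangeability, and after conditioning, we may also assume that $W_\ell-J=PMP'$, where $M$ is fixed and $P,P'$ are independent uniformly random permutation matrices. The matrix $M$ has norm at most $\eps$ and line sums at most $3$, and its entries sum to zero. Write $\phi=\phi_0+\bar\phi\one$, where $\bar\phi$ is the mean of $\phi$. Then
\[
\phi\tp PMP'\psi=\phi_0\tp P(MP'\psi)+(\one\tp M)P'(\bar\phi\psi).
\]
In the first term we may subtract from $MP'\psi$ its mean, after which it is a small vector. The vector $M\tp\one$ is small too. Both $\phi_0$ and $\bar\phi\psi$ have Euclidean norm at most $\|\phi\|_2$. Applying~\eqref{eq:perm} to $P$ with $P'$ fixed, and then to $P'$, proves the claim for $(W_\ell-J)\psi$. The transposed case is the same.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:unif}}
Choose $\gamma$ small in terms of $r$ and $\eta$, and take $\eps$ from Claim~\ref{cl:subg}. Fix a test $(j,i,A,\tpl z)$. We shall prove that
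\begin{equation}\label{eq:goal}
\big\|\,\|A\Phi_i^{\tpl z}\|_2\big\|_{L^n}\le O(1)^j\gamma^{j/(4r)}.
\end{equation}
For small $\gamma$ the right side is at most $\eta^j/20$. By Markov's inequality, $\|A\Phi_i^{\tpl z}\|_2>\eta^j/2$ then has probability at most $10^{-n}$. A union bound over the polynomially many tests finishes the proof.

\subsubsection*{Choosing a step}
Expand each $B$ in~\eqref{eq:Phi} as $E+R$, in the notation of Section~\ref{sec:prelim}. It is enough to prove~\eqref{eq:goal} for the contribution $\Phi$ of one word $(M_1,\dots,M_{j-1})\in\{E,R\}^{j-1}$. Let $\Psi^{\tpl z}$ be the same sum without the rainbow condition. Writing $D_t=D_{z^t}$, it is the coordinatewise product of
\[
\lambda=\big(\one\tp D_1M_1\cdots D_{i-1}M_{i-1}\big)\tp
\qquad\text{and}\qquad
\rho=D_iM_i\cdots D_{j-1}M_{j-1}D_j\one .
\]
By~\eqref{eq:xi} we have $\Phi=\EE_\xi\Psi^{(z^1\xi,\dots,z^j\xi)}$.

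Call $(M_1,\dots,M_{i-1})$ and $(M_i,\dots,M_{j-1})$ the two \emph{sides} of the word. By~\eqref{eq:nil} we have $A\Phi=0$ if one side has $r-1$ consecutive letters $R$. We also have $A\Phi=0$ if $M_{j-1}=R$ and either $i<j$ or $A=A_0$. Assume that neither case occurs. Then the word contains a letter $E$: this is clear if $i<j$ or $A=A_0$, and otherwise $i=j\ge r$ by admissibility.

Choose a side with the larger number of letters $E$, and let $b\ge1$ be that number. Each side has fewer than $(b+1)(r-1)$ letters, so $j\le4rb$. Let $M_t$ be the letter $E$ on the chosen side which is farthest from position $i$.

\subsubsection*{Making the step independent}
Let $U$ be a uniformly random subset of $V$. Put $\tilde z^t=z^t\xi\one_U$, and $\tilde z^s=z^s\xi\one_{V\setminus U}$ for $s\ne t$. A rainbow sequence survives these restrictions with probability $2^{-j}$, so $\Phi=2^j\EE_{U,\xi}\Psi^{\tilde{\tpl z}}$. By Minkowski's inequality it suffices to prove~\eqref{eq:goal} for $\Psi=\Psi^{\tilde{\tpl z}}$, with $U$ and $\xi$ fixed. From now on $D_s$, $\lambda$ and $\rho$ refer to $\tilde{\tpl z}$.

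The row $(u,\ell)$ of $E$ is determined by $W_\ell$. Since $r\ge3$, the colour of the state $(u,\ell)$ is the last entry of $\ell$. Thus $D_tM_t$ depends only on the $W_\ell$ for which $\ell$ ends in $U$, and every other $D_sM_s$ depends only on the remaining $W_\ell$. We condition on these remaining matrices.

We can now write $\Psi=\Lambda g$ with $\Lambda$ fixed. Namely, we take
\begin{align*}
\Lambda&=\diag(\lambda)\,D_iM_i\cdots D_{t-1}M_{t-1},& g&=D_tE\psi&&\text{if }t\ge i,\\
\Lambda&=\diag(\rho)\,(D_{t+1}M_{t+1}\cdots D_{i-1}M_{i-1})\tp,& g&=E\tp D_t\psi&&\text{if }t<i,
\end{align*}
where $\psi$ is the fixed vector formed by the factors beyond $D_tM_t$. The vectors $\lambda$, $\rho$ and $\psi$ have entries of modulus at most $6^j$. The product following the diagonal matrix in $\Lambda$ contains $b-1$ letters $E$, so $\|\Lambda\|\le O(1)^j\eps^{b-1}$.

The vector $g$ splits into independent blocks indexed by $\ell$. A block is zero unless $\ell$ ends in $U$. Otherwise it has the form $(W_\ell-J)\psi_\ell$ or $(W_\ell-J)\tp\psi_\ell$, with $\psi_\ell$ fixed and $\|\psi_\ell\|_\infty\le O(1)^j$. By Claim~\ref{cl:subg}, $g$ is $O(1)^j\gamma$-subgaussian. Now~\eqref{eq:HKZ} with $q=n$, together with~\eqref{eq:A}, gives
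\[
\big\|\,\|A\Lambda g\|_2\big\|_{L^n}\le O(1)^j\gamma\,\|\Lambda\|\big(\|A\|_\Fr+\sqrt n\,\|A\|\big)\le O(1)^j\gamma^b.
\]
Since $b\ge j/(4r)$, this proves~\eqref{eq:goal}.\qed

\section{Proofs of the Testing and Weighting Lemmas}\label{sec:alg}

\subsection{Proof of Lemma~\ref{lem:test}}
Fix a test and expand each $B$ in~\eqref{eq:Phi} as $W-\Pi$. In each of the $2^{j-1}$ terms, the factors $\Pi$ cut $[j]$ into intervals, which we call \emph{runs}. Define $\tilde\Phi$ like $\Phi_i^{\tpl z}$, but in each term require distinct colours only within each run.

Each term of $\tilde\Phi(x)$ is a product over its runs. Each factor can be computed exactly by listing walks of positive $W$-weight with at most $j$ states. There are at most $N\Delta^j$ walks of each such length, and $j\le L\le\log n$. So $\tilde\Phi$ can be computed in polynomial time.

To bound the error, assign one factor $1/N$ to each run not containing $i$. With $x_i=x$ fixed, every run of $s$ states has total weight at most $2^s$. If the run does not contain $i$ and the colour at one of its positions is prescribed, then its total weight is at most $2^s/n$. Of any two positions in different runs, one lies in a run not containing $i$. So in each term, the sequences in which these two positions have the same colour have total weight at most $2^j/n$. Hence $\|\Phi_i^{\tpl z}-\tilde\Phi\|_\infty\le j^24^j/n$. By~\eqref{eq:A} and $n^{-1/2}\le\eta^{2j}$,
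\[
\|A\Phi_i^{\tpl z}-A\tilde\Phi\|_2\le j^24^j\eta^{2j}\le\eta^j/4 .
\]
The algorithm accepts if and only if $\|A\tilde\Phi\|_2\le\frac34\eta^j$ for every test.\qed

\subsection{Proof of Lemma~\ref{lem:weight}}
Let $d$ be a large integer in terms of $\eps$. The algorithm first turns $G$ into independent random matrices, and then cleans each matrix separately.

\subsubsection*{Orienting the edges}
Sample $\Gamma_0\subseteq V^r$ by taking each sequence independently with probability $d/n$. Let $\cF$ be the family of $r$-sets which occur as vertex sets of members of $\Gamma_0$. If $|\cF|$ exceeds the number of edges of $G$, return `Fail'. Otherwise choose a uniformly random injection $\iota$ from $\cF$ to the edges of $G$. Replace each member of $\Gamma_0$ with vertex set $f\in\cF$ by its image under the increasing bijection $f\to\iota(f)$, and keep the members with a repeated vertex. Call the result $\Gamma$. Every member of $\Gamma$ with distinct entries is an ordering of an edge of $G$.

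Suppose that $G$ is drawn from $\Gr(n,m)$ with $m\ge2dn^{r-1}$. By Chernoff's inequality this step fails with probability at most $\exp(-dn^{r-1}/3)$. If it does not fail, then given $\Gamma_0$, the map $\iota$ is distributed as the restriction of a uniformly random permutation of $\binom Vr$. Any such permutation induces a permutation of $V^r$, which preserves the law of $\Gamma_0$. So, up to an event of the above probability, we may assume that $\Gamma$ has the same law as $\Gamma_0$.

Let $Y_\ell(u,w)$ be the indicator of $(u,\ell,w)\in\Gamma$. All entries of all the matrices $Y_\ell$ are then independent, with mean $d/n$.

\subsubsection*{Cleaning one matrix}
Let $Y$ be one of these matrices and $M=Y-dJ$. Let $\kappa$ be the maximum of $\alpha\tp M\beta$ over sign vectors $\alpha,\beta$. By Bernstein's inequality and a union bound, $\kappa\le4\sqrt d\,n$ except with probability at most $4^ne^{-6n}\le e^{-4n}$. Assume that this bound holds.

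Consider the semidefinite program which minimises $\sum_u\mu_u+\sum_w\nu_w$ subject to
\[
\begin{pmatrix}\diag(\mu)&M\\ M\tp&\diag(\nu)\end{pmatrix}\succeq0 .
\]
By duality, its value is twice the maximum of $\sum_{u,w}M_{uw}\langle\alpha_u,\beta_w\rangle$ over unit vectors $\alpha_u,\beta_w$. By Grothendieck's inequality (see~\cite{AN}) that maximum is at most $1.8\kappa$. In polynomial time we compute a feasible solution within $1$ of the optimum, and so of value at most $16\sqrt d\,n$.

Obtain $Y'$ from $Y$ by setting to zero every row with $\mu_u>d^{3/4}$, every column with $\nu_w>d^{3/4}$, and every row or column of $Y$ with sum greater than $3d/2$. The first two rules affect at most $16d^{-1/4}n$ rows and columns. The last affects at most $4\kappa/d\le16d^{-1/2}n$. On the remaining rows and columns $M$ has norm at most $d^{3/4}$, by the semidefinite constraint. The part of $J$ in the affected rows and columns has Frobenius norm $O(d^{-1/8})$. Hence
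\[
\|Y'-dJ\|=O(d^{7/8}),\qquad\text{and so}\qquad\one\tp Y'\one=\big(1+O(d^{-1/8})\big)dn .
\]
Put $\mathrm{Clean}(Y)=nY'/(\one\tp Y'\one)$. Its entries sum to $n$, it is supported on the support of $Y$, and it has at most $2d$ non-zero entries in each row. For large $d$ it has line sums at most $2$ and satisfies $\|\mathrm{Clean}(Y)-J\|\le\eps$.

On an arbitrary input we carry out the same steps and verify the last two properties exactly, in rational arithmetic. If $Y'=0$ or one of them does not hold, we return `Fail'.

\subsubsection*{Making the result exchangeable}
Choose independent uniformly random permutation matrices $P_\ell$ and $P'_\ell$, and output
\[
W_\ell=P_\ell^{-1}\,\mathrm{Clean}(P_\ell Y_\ell P'_\ell)\,(P'_\ell)^{-1}.
\]
This weighting is $\eps$-expanding and supported on $G$. The matrix $P_\ell Y_\ell P'_\ell$ has the same law as $Y_\ell$ and is independent of $(P_\ell,P'_\ell)$. So, conditioned on all the cleaning steps succeeding, $W$ is exchangeable. The exceptional events have total probability at most $\exp(-dn^{r-1}/3)+n^{r-2}e^{-4n}\le e^{-3n}$.\qed

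\section{Conclusion}

We have shown that tight Hamiltonicity of $\Gr(n,p)$ can be decided in expected polynomial time unless $1/n<p<C/n$. We made no attempt to optimise $C$ or the exponent of the running time. Coin tosses enter only through the Weighting Lemma, and it would be good to remove them.

The remaining window contains two different problems. For $p=d/n$ with $e<d<C$ one has to certify that a cycle exists. Our proof treats the hypergraph as a small perturbation of the complete one, and we do not see how to take it down to $d=e+\eps$. For $1<d<e$ one has to certify that no cycle exists. An algorithm for this would distinguish $\Gr(n,p)$ from the same hypergraph with a planted tight Hamilton cycle, and we suspect that this is hard.

The search problem of Dudek and Frieze remains open at $p=C/n$. It is tempting to build the cycle vertex by vertex, certifying at each step that the current path can be completed. However, when a fraction $\alpha$ of the vertices remains, the average codegree among them is about $\alpha C$. So a criterion like ours would cease to apply while linearly many vertices are still uncovered.

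Finally, one may ask for an analogue of Theorem~\ref{thm:cert} for the square of a Hamilton cycle in $\mathcal G(n,C/\sqrt n)$. There the natural walk has only about $n^{3/2}$ states, whereas~\eqref{eq:A} needs at least $n^2$.

\end{document}
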